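\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}
\title{\bf A short proof of the linear growth of level set diameters for Fisher-KPP equations in slowly varying media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamel and Nadin found one-dimensional Fisher-KPP equations for which the low level sets of front-like solutions have a diameter of order $t$ along one sequence of times and $o(t)$ along another. We give a short proof of their theorem, with the same media and the same constants. It uses one explicit supersolution and an integral inequality for the logarithm of the solution, which is obtained by completing a square. This inequality replaces the Harnack inequality, the Gaussian lower bound and the small subsolutions of the original argument. It also gives the linear growth at every level in $(0,1)$.
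\end{abstract}

\section{Introduction and main result}\label{sec1}

This note is about the large-time shape of the solutions of
\begin{equation}\label{eq}
\partial_tu=\partial_{xx}u+\mu(x)\,u\,(1-u),\quad t>0,\ x\in\R.
\end{equation}
The growth rate $\mu$ is uniformly continuous, with
\begin{equation}\label{mupm}
0<\mu_-:=\inf_\R\mu\le\mu_+:=\sup_\R\mu<+\infty.
\end{equation}
The reaction $f(x,s)=\mu(x)s(1-s)$ then meets the Fisher-KPP hypotheses of~\cite{HN}: it vanishes at $s=0$ and $s=1$, $\partial_sf(x,0)=\mu(x)$, and $f(x,s_1)/s_1-f(x,s_2)/s_2\ge\mu_-(s_2-s_1)$ for $0<s_1<s_2\le1$.

The initial datum is any measurable function $u_0$ such that
\begin{equation}\label{u0}
0\le u_0\le1\ \text{ in }\R,\qquad u_0(-\infty)=1,\qquad u_0=0\ \text{ in }(0,+\infty).
\end{equation}
For $t>0$, the bounded solution $u$ is classical, takes its values in $(0,1)$, and has the limits $u(t,-\infty)=1$ and $u(t,+\infty)=0$. For $\gamma\in(0,1)$, the extreme points and the diameter of the level set $\{u(t,\cdot)=\gamma\}$ are therefore
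$$X^-_\gamma(t)=\min\{x:u(t,x)\le\gamma\},\quad X^+_\gamma(t)=\max\{x:u(t,x)\ge\gamma\},\quad I_\gamma(t)=X^+_\gamma(t)-X^-_\gamma(t).$$

We prove the theorem of Hamel and Nadin~\cite[Theorem~1.1]{HN} in the following form.

\begin{thm}\label{th1}
Given any numbers $\mu_+>2\mu_->0$, there is a function $\mu\in C^\infty(\R)$, satisfying~\eqref{mupm} and with all its derivatives bounded, that has the following property. For every $u_0$ as in~\eqref{u0} and every $\gamma\in(0,1)$, the solution of~\eqref{eq} obeys
\begin{equation}\label{main1}
\limsup_{t\to+\infty}\frac{I_\gamma(t)}{t}\ge\frac{\mu_+}{\sqrt{\mu_+-\mu_-}}-2\sqrt{\mu_-}>0
\end{equation}
and
\begin{equation}\label{main2}
\liminf_{t\to+\infty}\frac{I_\gamma(t)}{t}=0,\qquad\limsup_{t\to+\infty}\frac{I_\gamma(t)}{t}\le2\big(\sqrt{\mu_+}-\sqrt{\mu_-}\big).
\end{equation}
In particular, $\limsup_{t\to+\infty}I_\gamma(t)=+\infty$.
\end{thm}

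The statement is somewhat stronger than the original one, where linear growth is obtained for small $\gamma$, and the constant in~\eqref{main1} only in the limit $\gamma\to0^+$. The proof covers all the media used in~\cite{HN}, which are recalled in~\eqref{seq}--\eqref{medium} below. Media of this kind were introduced by Garnier, Giletti and Nadin~\cite{GGN}, who showed that their minimal and maximal spreading speeds can differ.

The condition $\mu_+>2\mu_-$ comes from the theory of generalized transition fronts~\cite{BH}. Such fronts exist when $\mu_+<2\mu_-$, by a theorem of Zlato\v{s}~\cite{Z}, whereas a strong localized heterogeneity rules them out~\cite{NRRZ}. Their non-existence in the present media is deduced from the unboundedness of $I_\gamma$ in~\cite[Corollary~1.3]{HN}, and we do not revisit that deduction. Interfaces that widen more slowly are also known. \v{C}ern\'y, Drewitz and Schmitz~\cite{CDS} obtained logarithmic lower bounds along sequences of times in some random media. Using branching Brownian motion, Drewitz, Hanigk and Hartung~\cite{DHH} obtained diameters of order $t^\alpha$, $1/4<\alpha<1$, along sequences of times for small levels, as well as unbounded diameters when $\mu_+=2\mu_-$. Slowly decaying data in almost periodic media are treated in~\cite{LXZZ}.

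The main work in~\cite{HN} is the lower bound on $X^+_\gamma$ (Lemmas~2.1 and~2.2 there). It starts from a hitting time, applies the Harnack inequality, crosses an interval where $\mu=\mu_-$ by means of a Gaussian lower bound for the nonlinear equation, and ends with a compactly supported subsolution. The subsolutions have to stay small, which restricts $\gamma$. Here these tools are replaced by Lemma~\ref{lem1}, whose proof is one integration by parts. It bounds the total growth rate $\mu(1-u)$ that can be collected along a path, and it requires no smallness of $u$. For the upper bound, we keep from~\cite[Lemma~2.4]{HN} the idea of adding a term for the front and a term for a growing bump. Taking a Gaussian for the first term lets us merge the two comparisons made there into one, started at $t=0$.

Weighted averages of the logarithm of a positive solution go back to Nash~\cite{Nash} and Moser~\cite{M}; a moving weight is used, for instance, in~\cite{N} to derive Gaussian estimates. Balancing growth against the cost $\int\xi'^2/4$ of a path $\xi$ is the principle of Freidlin's large deviation approach~\cite{F}, where jumps of KPP fronts already appear (see~\cite{ES} for a PDE version). The path that we use, which runs at speed $2\sqrt{\mu_+-\mu_-}$ and then stops, is the one behind~\cite[Lemma~2.2]{HN}. No result of these papers is invoked below. Besides the maximum principle, we only need the classical spreading theorem for the homogeneous equation~\cite{AW}, and only for~\eqref{main2}.

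\section{Proof of Theorem~\ref{th1}}\label{sec2}

Fix $\mu_+>2\mu_->0$. As in~\cite{HN}, let $(x_n)_{n\in\N}$ and $(y_n)_{n\in\N}$ satisfy
\begin{equation}\label{seq}
0<x_n<y_n-2,\qquad y_n<x_{n+1},\qquad y_n-x_n\to+\infty,\qquad y_n/x_{n+1}\to0,
\end{equation}
and let $\mu:\R\to[\mu_-,\mu_+]$ be any uniformly continuous function such that
\begin{equation}\label{medium}
\mu=\mu_+\ \text{ in }[x_n+1,y_n-1],\qquad\mu=\mu_-\ \text{ in }[y_n,x_{n+1}]\qquad\text{for all }n\in\N.
\end{equation}
A smooth example with bounded derivatives is given by $x_n=(2n+3)!$, $y_n=(2n+4)!$ and
$$\mu(x)=\mu_-+(\mu_+-\mu_-)\sum_{n}\chi(x-x_n)\,\chi(y_n-x),$$
where $\chi\in C^\infty(\R,[0,1])$ equals $0$ in $(-\infty,0]$ and $1$ in $[1,+\infty)$.

Let $u$ solve~\eqref{eq} with~\eqref{u0}, and set
$$k=\sqrt{\mu_+-\mu_-},\qquad c_-=2\sqrt{\mu_-},\qquad c_*=\frac{\mu_+}{k}=k+\frac{\mu_-}{k},\qquad T_n=\frac{x_{n+1}}{c_*}.$$
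Then $T_n\to+\infty$ and $y_n=o(T_n)$. The hypothesis $\mu_+>2\mu_-$ reads $k>\sqrt{\mu_-}$, and it gives
\begin{equation}\label{speeds}
c_-<c_*<2k.
\end{equation}
The plan is to show that, at some time close to $T_n$, the solution reaches the level $\gamma$ beyond the point $x_{n+1}=c_*T_n$, while it is still small a little ahead of $c_-T_n$.

We begin with the inequality from which the lower bound on $X^+_\gamma$ will come.

\begin{lem}\label{lem1}
Let $\rho\in C^\infty_c(\R)$ with $\int_\R\rho^2=1$, let $T>1$, and let $\xi:[1,T]\to\R$ be continuous and piecewise $C^1$. Denote by
$$g(t)=\int_\R\mu(\xi(t)+z)\,\big(1-u(t,\xi(t)+z)\big)\,\rho(z)^2\,dz\ \ge0$$
the mean growth rate seen from the path $\xi$. Then
\begin{equation}\label{path}
\int_1^Tg(t)\,dt\le\int_1^T\Big(\frac{\xi'(t)^2}{4}+\|\rho'\|_{L^2}^2\Big)dt-\int_\R\rho(z)^2\ln u(1,\xi(1)+z)\,dz.
\end{equation}
\end{lem}

\begin{proof}
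Except at finitely many times, the function $w(t,z)=\ln u(t,\xi(t)+z)$ solves
$$\partial_tw=\partial_{zz}w+(\partial_zw)^2+\xi'\partial_zw+\mu\,(1-u),$$
where $\mu$ and $u$ are evaluated at $x=\xi(t)+z$. Multiply by $\rho^2$, integrate by parts, and use $a^2+2ab\ge-b^2$ and $\int_\R\rho\rho'=0$:
\begin{align*}
\frac{d}{dt}\int_\R w\rho^2\,dz&=g+\int_\R\Big[(\rho\,\partial_zw)^2+2(\rho\,\partial_zw)\Big(\frac{\xi'\rho}{2}-\rho'\Big)\Big]dz\\
&\ge g-\int_\R\Big(\frac{\xi'\rho}{2}-\rho'\Big)^2dz\ =\ g-\frac{\xi'^2}{4}-\|\rho'\|_{L^2}^2.
\end{align*}
Integrating over $[1,T]$ gives~\eqref{path}, because $w(T,\cdot)\le0$.
\end{proof}

We turn to upper bounds. Since $\partial_tu\le\partial_{xx}u+\mu_+u$, comparison with the heat equation gives
\begin{equation}\label{crude}
u(t,x)\le e^{\mu_+t}\int_{-\infty}^0\frac{e^{-(x-z)^2/(4t)}}{\sqrt{4\pi t}}\,dz\le e^{\mu_+t-x^2/(4t)}\qquad\text{for }t>0,\ x\ge0.
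\end{equation}
The next estimate takes into account that $\mu=\mu_-$ in $[y_n,x_{n+1}]$.

\begin{lem}\label{lem2}
For all $n\in\N$, $t>0$ and $x\ge y_n$,
\begin{equation}\label{upper}
u(t,x)\le e^{\mu_-t-(x-y_n)^2/(4t)}+e^{\mu_+(t-T_n)+ky_n}\min\big(2,e^{k(x-x_{n+1})}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\phi(z)=e^{kz}$ for $z\le0$ and $\phi(z)=2-e^{-kz}$ for $z\ge0$. This function is $C^1$ and piecewise $C^2$, and $0<\phi(z)\le\min(2,e^{kz})$. It is thus enough to prove that $u\le G+B$, where
$$G(t,x)=e^{\mu_-t-(x-y_n)^2/(4t)},\qquad B(t,x)=e^{\mu_+(t-T_n)+ky_n}\,\phi(x-x_{n+1}).$$
Write $\cL=\partial_t-\partial_{xx}-\mu(x)$. One has $\cL u\le0$ and $\cL G=\big(\mu_--\mu(x)+\frac{1}{2t}\big)G$. For $y_n<x<x_{n+1}$, it follows that $\cL G\ge0$, while $\cL B=(\mu_+-k^2-\mu_-)B=0$. For $x>x_{n+1}$, it follows that $\cL G\ge-k^2G$, while, since $\mu_+T_n=kx_{n+1}$,
$$\cL B\ge-\partial_{xx}B=k^2e^{\mu_+t-k(x-y_n)}=k^2\,G\,e^{(x-y_n-2kt)^2/(4t)}\ge k^2G.$$
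As $B$ is $C^1$ across $x=x_{n+1}$, the inequality $\cL(G+B)\ge0$ holds weakly in $(0,+\infty)\times(y_n,+\infty)$. Moreover $u(t,y_n)\le1\le G(t,y_n)$ for $t>0$, and $u(t,\cdot)\to0$ uniformly in $[y_n,+\infty)$ as $t\to0^+$, by~\eqref{crude}. The maximum principle gives $u\le G+B$.
\end{proof}

In particular,
\begin{equation}\label{small}
\sup_{x\ge csT_n}u(sT_n,x)\longrightarrow0\ \text{ as }n\to+\infty,\qquad\text{for all }s\in(0,1)\text{ and }c>c_-.
\end{equation}
Indeed, since $y_n=o(T_n)$, the two terms in~\eqref{upper} are then at most $e^{(\mu_--c^2/4+o(1))sT_n}$ and $2e^{\mu_+(s-1+o(1))T_n}$.

Together, the two lemmas show that $u$ reaches any given level beyond $x_{n+1}$ soon after $T_n$.

\begin{lem}\label{lem3}
Let $\gamma\in(0,1)$ and $\sigma>1$. For every large $n$, there is $t_n\in[T_n,\sigma T_n]$ such that $X^+_\gamma(t_n)\ge x_{n+1}$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence to which we restrict ourselves,
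\begin{equation}\label{contra}
u<\gamma\ \text{ in }[T_n,\sigma T_n]\times[x_{n+1},+\infty).
\end{equation}
Fix any $\rho\in C^\infty_c((1,+\infty))$ with $\int\rho^2=1$. We apply Lemma~\ref{lem1} with $T=\sigma T_n$ and the path
$$\xi_n(t)=\min(2kt,x_{n+1}),$$
and we call $g_n$ the corresponding mean growth rate. The path stops at the time $s_0T_n$, where $s_0=c_*/(2k)\in(0,1)$.

Fix $s\in(0,\sigma)$. By~\eqref{seq}--\eqref{medium}, for large $n$ the function $\mu$ is constant on the window $\xi_n(sT_n)+\operatorname{supp}\rho$, equal to $\mu_-$ if $s<s_0$ and to $\mu_+$ if $s>s_0$. If $s<1$, then $\xi_n(sT_n)=\min(2ks,c_*)\,T_n\ge c_*sT_n$, so that $u(sT_n,\cdot)\to0$ uniformly on the window, by~\eqref{speeds} and~\eqref{small}. If $s>1$, then $u(sT_n,\cdot)<\gamma$ on the window, by~\eqref{contra}. Hence
$$\liminf_{n\to+\infty}g_n(sT_n)\ge\begin{cases}\mu_-&\text{if }0<s<s_0,\\ \mu_+&\text{if }s_0<s<1,\\ (1-\gamma)\mu_+&\text{if }1<s<\sigma.\end{cases}$$
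For large $n$ we have $\xi_n(1)=2k$, so the last term of~\eqref{path} is a finite constant independent of $n$. Dividing~\eqref{path} by $T_n$, substituting $t=sT_n$ and using Fatou's lemma, we get
$$\mu_-s_0+\mu_+(1-s_0)+(1-\gamma)\mu_+(\sigma-1)\le k^2s_0+\sigma\|\rho'\|_{L^2}^2.$$
But $\mu_-s_0+\mu_+(1-s_0)-k^2s_0=\mu_+-2k^2s_0=0$, and what remains is
$$0<(1-\gamma)\mu_+(\sigma-1)\le\sigma\|\rho'\|_{L^2}^2.$$
This fails when $\rho$ is replaced by $\lambda^{-1/2}\rho(\cdot/\lambda)$ with $\lambda$ large, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Fix $\gamma\in(0,1)$. To prove~\eqref{main1}, take $c\in(c_-,c_*)$ and $1<\sigma<2c_*/(c_*+c)$, and let $t_n\in[T_n,\sigma T_n]$ be given by Lemma~\ref{lem3}. Since $\mu_+=kc_*$, $x_{n+1}=c_*T_n$ and $y_n=o(T_n)$, Lemma~\ref{lem2} yields
$$u(t_n,ct_n)\le e^{(\mu_--c^2/4+o(1))\,t_n}+e^{k\,((c_*+c)\sigma-2c_*+o(1))\,T_n}\longrightarrow0\quad\text{as }n\to+\infty.$$
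For large $n$, we thus have $X^-_\gamma(t_n)\le ct_n$, whereas $X^+_\gamma(t_n)\ge c_*T_n\ge c_*t_n/\sigma$. Therefore
$$\limsup_{t\to+\infty}\frac{I_\gamma(t)}{t}\ge\frac{c_*}{\sigma}-c.$$
Letting $\sigma\to1$ and then $c\to c_-$ gives the lower bound $c_*-c_-$, which is positive by~\eqref{speeds}. This is~\eqref{main1}.

For~\eqref{main2}, we use the spreading theorem of Aronson and Weinberger~\cite{AW}: if $v$ solves $\partial_tv=\partial_{xx}v+\mu_-v(1-v)$ with a continuous compactly supported datum $v_0\not\equiv0$ taking values in $[0,1]$, then $\min_{|x|\le ct}v(t,x)\to1$ as $t\to+\infty$, for every $c\in(0,c_-)$. Since $u_0(-\infty)=1$, we can choose $v_0$ so that $v_0(\cdot+h)\le u_0$ for all $h\ge0$. By comparison, $u(t,x)\ge v(t,x+h)$ for all $h\ge0$, and so $\inf_{x\le ct}u(t,x)\to1$ for every $c\in(0,c_-)$. This and~\eqref{crude} give, respectively,
\begin{equation}\label{rough}
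\liminf_{t\to+\infty}\frac{X^-_\gamma(t)}{t}\ge c_-=2\sqrt{\mu_-}\qquad\text{and}\qquad\limsup_{t\to+\infty}\frac{X^+_\gamma(t)}{t}\le2\sqrt{\mu_+},
\end{equation}
and the second part of~\eqref{main2} follows. Finally,~\eqref{small} with $s=1/2$ shows that $X^+_\gamma(T_n/2)\le(c_-+o(1))\,T_n/2$. With the first inequality of~\eqref{rough}, we get $0\le I_\gamma(T_n/2)\le o(T_n)$, which proves the first part of~\eqref{main2}.
\end{proof}

\end{document}
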